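# Shubin distributions on curved submanifolds of phase space, and the exact condition for their existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello, Schulz and Wahlberg characterized Shubin conormal and Lagrangian distributions by FBI estimates along *linear* Lagrangian subspaces. We extend the characterization to curved submanifolds that need not be conic, half-dimensional or isotropic. The FBI estimates are shown to be equivalent to a wave packet representation and to iterated regularity, with no loss of order. We also prove a converse. A half-dimensional submanifold satisfying a chord-arc condition carries an elliptic family of such distributions if and only if its second fundamental form is a symbol of order $-\rho$ and the restricted symplectic form is a symbol of order $-2\rho$. As an application we characterize the kernels of Shubin Fourier integral operators for nonlinear canonical transformations.

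## 1. Previous results and what is new

Fix $0<\rho\le1$. The Shubin class $\Gamma^m_\rho$ is defined by $|\partial^\alpha a(z)|\le C_\alpha\langle z\rangle^{m-\rho|\alpha|}$.

Cappiello, Schulz and Wahlberg [1] characterized the kernels of Shubin operators by two properties of their FBI transform. It decays rapidly away from the conormal space of the diagonal, and, once a phase is removed, each derivative along that space gains $\langle z\rangle^{-\rho}$. They used these estimates to define distributions conormal to a linear subspace. The strongest related results known to me are the following.

* The same authors extended the characterization to all linear Lagrangian subspaces and linear symplectic maps [2], where they describe the restriction to quadratic phases as crucial for the estimates. In [3] they treated propagators of quadratic Hamiltonians with perturbations of negative order. A Bargmann transform version for pseudodifferential operators is in [4].
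* For nonlinear canonical transformations there are characterizations by the *size* of the FBI transform, due to Tataru [5] and to Cordero, Gröchenig, Nicola and Rodino [6]. These correspond to $\rho=0$ and do not detect the gain under differentiation.
* Fourier integral operators with Shubin amplitudes and nonquadratic phases have been studied as oscillatory integrals [7], through twisted commutators [8], and through Wigner kernels [9].

We remove the linearity assumption (Theorem A), construct a global complete symbol (Theorem B), and prove that our geometric decay conditions are necessary (Theorem C). Theorems D and E identify the resulting classes concretely. To my knowledge Theorems A–C are new, as is the phase space characterization in Theorem E for nonlinear maps. Composition and propagator theorems exist in other formulations [7, 8]. They are included here because they show that nonquadratic evolutions satisfy, and preserve, the new estimates.

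Several ideas are borrowed. Iterated regularity is due to Melrose and Hörmander [10, §§18.2, 25.1]. Superpositions of coherent states along Lagrangian or isotropic manifolds appear in semiclassical analysis, in the work of Karasev [11] and of Guillemin, Uribe and Wang [12]. Reducing amplitudes by integration by parts, and expanding a Hamiltonian along a trajectory, are standard in the Herman–Kluk method [13].

## 2. Definitions and results

On $\mathbb R^{2d}$ put
$$\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta,\qquad \theta_z(v)=\tfrac12\sigma(z,v),\qquad \lambda(z)=\langle z\rangle^\rho .$$
Thus $d\theta=\sigma$. Let $\operatorname{Op}$ denote Weyl quantization and let $\psi(x)=\pi^{-d/4}e^{-|x|^2/2}$. Define
$$W(x,\xi)g(y)=e^{i\xi\cdot y-ix\cdot\xi/2}g(y-x),\qquad V_gu(z)=(u,W(z)g).$$
The transform used in [1] is $\mathcal T_gu=(2\pi)^{-d/2}e^{ix\cdot\xi/2}V_gu$.

Throughout, $M\subset\mathbb R^{2d}$ is closed and unbounded, and outside a compact set it is a smooth embedded submanifold of dimension $n$, with $1\le n<2d$. All estimates on $M$ concern large $|z|$. We write $d_M$ for the distance to $M$.

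Let $\nabla_0$ be the Levi-Civita connection of $M$, and put $\nabla=\nabla_0-i\theta$. For $\mathcal E=\mathbb C$, $\mathscr S(\mathbb R^d)$ or $\mathscr S'(\mathbb R^d)$, let $\Sigma^m(M;\mathcal E)$ consist of the smooth $f:M\to\mathcal E$ such that, for every $k$, the values of
$$\langle z\rangle^{-m+\rho k}\,\nabla^kf(z)$$
on unit tangent vectors form a bounded subset of $\mathcal E$. We omit $\mathcal E$ when it is $\mathbb C$. Using $\nabla_0$ instead of $\nabla$ defines *ordinary symbols* of order $m$, which may be tensors or vector valued. On an isotropic cone $\theta$ vanishes and the two notions agree.

**Definition 1.** A tempered distribution $u$ belongs to $I^m(M)$ if
$$|V_\psi u(z)|\le C_N\langle z\rangle^m\langle d_M(z)\rangle^{-N}\quad\text{for all }N,\tag{C}$$
$$V_gu|_M\in\Sigma^m(M)\quad\text{for all }g\in\mathscr S.\tag{T}$$

**Definition 2.** Let $Q=(-1,1)$. We call $M$ *regular* if every $p\in M$ with $|p|$ large has a chart
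$$\kappa_p:Q^n_s\times Q_t^{2d-n}\to\Omega_p\subset B(p,\lambda(p)/4),\qquad \kappa_p(0)=p,\qquad \kappa_p^{-1}(M)=\{t=0\},$$
such that the maps $\lambda(p)^{-1}(\kappa_p-p)$ are bi-Lipschitz and have bounded derivatives of every order, uniformly in $p$. We call $M$ *admissible* if, in addition,
$$|\nabla_0^k(\sigma|_M)|\le C_k\langle z\rangle^{-2\rho-\rho k}\quad\text{for all }k.\tag{F}$$

Every closed isotropic cone that is smooth away from the origin is admissible, by compactness of its intersection with the sphere. The graph of any map whose differential lies in $\Gamma^0_\rho$ is regular.

After rescaling, we assume that each $\kappa_p$ extends with the same properties to the doubled cube. Put $\gamma_p(s)=\kappa_p(s,0)$. Condition (F) says that the forms $\gamma_p^*\sigma$ are bounded in $C^\infty$. The homotopy formula in Poincaré's lemma then gives
$$\gamma_p^*\theta=dS_p+\beta_p,\tag{1}$$
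with $S_p$ real and $\beta_p$ bounded in $C^\infty$, uniformly in $p$.

We need three more objects.

* For $f\in\Sigma^m(M;\mathscr S)$ put
$$\mathcal Wf=\int_MW(z)f(z)\,d\mathrm{vol}(z)\in\mathscr S'.$$
Here $f$ is first cut off to large $|z|$. Changing the cutoff changes $\mathcal Wf$ by a Schwartz function.
* Let $\mathfrak M$ consist of the real $P\in\Gamma_\rho^{2\rho}(\mathbb R^{2d})$ that vanish on $M$ and for which the normal component of $H_P=(P_\xi,-P_x)$ along $M$ is an ordinary symbol of order $0$.
* For $1\le q\le\infty$, let $B^m_q\subset\mathscr S'$ be the Banach space with norm
$$\sup_z\ \langle z\rangle^{-m}\lambda(z)^{-n/q}\|V_\psi u\|_{L^q(B(z,\lambda(z)/2))}.$$

**Theorem A (characterization).** Let $M$ be admissible, $u\in\mathscr S'$, $0\ne g\in\mathscr S$ and $1\le q\le\infty$. The following are equivalent.

(i) $u\in I^m(M)$.

(ii) $V_gu$ decreases rapidly on $\{d_M\ge\varepsilon\lambda\}$ for every $\varepsilon>0$, and the functions
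$$\Phi_p(s,t)=e^{-iS_p(s)-\frac i2\sigma(\gamma_p(s),\kappa_p(s,t))}\,V_gu(\kappa_p(s,t))$$
satisfy $|\partial_s^\alpha\Phi_p(s,t)|\le C_{\alpha,N}\langle p\rangle^m\langle\lambda(p)t\rangle^{-N}$ for all $\alpha$ and $N$.

(iii) $u-\mathcal Wf\in\mathscr S$ for some $f\in\Sigma^m(M;\mathscr S)$.

(iv) $\operatorname{Op}(P_1)\cdots\operatorname{Op}(P_k)u\in B^m_q$ for all $k\ge0$ and all $P_j\in\mathfrak M$.

If $n=d$, then $\mathfrak M$ consists of all real $P\in\Gamma^{2\rho}_\rho$ vanishing on $M$.

For $M=Y\times Y^\perp$, take orthogonal affine charts and $S_p=0$. Then $\Phi_p=(2\pi)^{d/2}(\mathcal T_g^Yu)\circ\kappa_p$, so (ii) gives the estimates of [1]. For $\rho=1$ and $q=2$, the norm in (iv) is equivalent to
$$\sup_{j\ge0}2^{-j(m+n/2)}\|V_\psi u\|_{L^2(2^j\le\langle z\rangle<2^{j+1})}.$$
Thus (iv) is the Shubin counterpart of Hörmander's Besov space definition.

**Theorem B (complete symbol).** Let $M$ be admissible and $n=d$. The maps
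$$\mathcal Ru=V_\psi u|_M,\qquad \mathcal Ka=(4\pi)^{-n/2}\mathcal W(a\psi)$$
induce isomorphisms between $I^m(M)/\mathscr S$ and $\Sigma^m(M)/\Sigma^{-\infty}(M)$, for every $m$. Moreover $\mathcal{RK}a-a\in\Sigma^{m-\rho}(M)$ for $a\in\Sigma^m(M)$.

Definition 1 makes sense without admissibility. Say that $M$ *carries an elliptic family* if there are finitely many $u_l\in I^0(M)$ and $g_l\in\mathscr S$ with $\sum_l|V_{g_l}u_l|^2\ge c>0$ on $M$ near infinity.

Say that $M$ is *locally chord-arc* if, for some $c,C>0$, any $z,z'\in M$ with $|z|$ large and $|z-z'|\le c\lambda(z)$ are joined by a curve in $M$ of length at most $C|z-z'|$. Every Lipschitz graph has this property.

**Theorem C (optimality).**

(a) Every admissible $M$ carries an elliptic family.

(b) If $M$ carries an elliptic family, then (F) holds. If also $n=d$, the second fundamental form satisfies
$$|\nabla_0^k\mathrm{II}|\le C_k\langle z\rangle^{-\rho-\rho k}\quad\text{for all }k.\tag{2}$$

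(c) If $n=d$ and $M$ is locally chord-arc, the following are equivalent: $M$ carries an elliptic family; (F) and (2) hold; $M$ is admissible.

(d) If $M$ is regular and $\big|\sigma|_{T_zM}\big|\ge c\langle z\rangle^{-2\rho+\varepsilon}$ for some $c,\varepsilon>0$, then $I^m(M)=\mathscr S$ for all $m$.

**Example.** Let $d=2$ and let $M$ be the graph of $A(x)=\langle x\rangle^{-\delta}(-x_2,x_1)$, with $\delta\ge0$. Here
$$\operatorname{curl}A=2\langle x\rangle^{-\delta}-\delta|x|^2\langle x\rangle^{-\delta-2}.$$
So $M$ is admissible when $\delta\ge2\rho$, and all its classes collapse to $\mathscr S$ when $\delta<2\rho$. If $\delta=2\rho<1$, the circulation of $A$ around $|x|=r$ grows faster than $r$. In that case $M$ is admissible although $A-d\phi$ is unbounded for every $\phi$.

**Theorem D (normal forms).**

(a) Let $M$ be the graph of $A:\mathbb R^d\to\mathbb R^d$, where $\partial_jA_k\in\Gamma^0_\rho$ and $\partial_jA_k-\partial_kA_j\in\Gamma_\rho^{-2\rho}$. Put $\Pi_j=\partial_j-iA_j$. Then $u\in I^m(M)$ if and only if $u$ is smooth and
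$$|\Pi_{j_1}\cdots\Pi_{j_k}u(x)|\le C_k\langle x\rangle^{m-\rho k}\quad\text{for all }k.$$
In particular, $I^m(M)=e^{i\phi}\Gamma^m_\rho$ if $A=d\phi$.

(b) Let $M$ be a Lagrangian cone, smooth away from $0$. There are finitely many metaplectic operators $\mu_j$, closed cones $C_j\subset\mathbb R^d$, and real smooth functions $\phi_j$, homogeneous of degree $2$ for $|x|\ge1$, such that
$$I^m(M)=\mathscr S+\sum_j\mu_j\{e^{i\phi_j}a:\ a\in\Gamma^m_\rho,\ \operatorname{supp}a\subset C_j\}.$$

Let $\mathcal G$ be the set of symplectic diffeomorphisms $\chi$ of $\mathbb R^{2d}$ with $D\chi\in\Gamma^0_\rho$. Writing $\overline{(x,\xi)}=(x,-\xi)$, let $\Lambda_\chi=\{(\chi z,\bar z)\}\subset T^*\mathbb R^{2d}$. Let $\mathcal I^m(\chi)$ be the space of operators with kernel in $I^m(\Lambda_\chi)$. Choose a real function $S_\chi$ with $dS_\chi=\chi^*\theta-\theta$.

**Theorem E (operators).** Let $\chi,\chi'\in\mathcal G$.

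(a) A continuous $T:\mathscr S\to\mathscr S'$ lies in $\mathcal I^m(\chi)$ if and only if, for one (equivalently, every) nonzero $g\in\mathscr S$,
$$TW(z)g=e^{iS_\chi(z)}W(\chi z)f(z)\quad\text{with }f\in\Gamma^m_\rho(\mathbb R^{2d};\mathscr S).$$

(b) Such operators are continuous on $\mathscr S$ and on $\mathscr S'$. We have $\mathcal I^m(\chi)\mathcal I^{m'}(\chi')\subset\mathcal I^{m+m'}(\chi\chi')$. If $M$ is admissible, so is $\chi M$, and $\mathcal I^m(\chi)I^{m'}(M)\subset I^{m+m'}(\chi M)$.

(c) Suppose that the graph of $\chi$ is parametrized by $(\phi_\eta,\eta)\mapsto(x,\phi_x)$, where $\phi(x,\eta)$ is real and $\phi''\in\Gamma^0_\rho(\mathbb R^{2d})$. Then $\mathcal I^m(\chi)$ consists exactly of the operators
$$Tu(x)=\int e^{i\phi(x,\eta)}a(x,\eta)\hat u(\eta)\,d\eta,\qquad a\in\Gamma^m_\rho .$$

(d) Let $H(t,z)$ be real and $b(t,z)$ complex, both continuous together with all their $z$-derivatives. Suppose that $\partial_z^2H$ and $b$ are bounded in $\Gamma^0_\rho$, locally uniformly in $t$. Let $\chi_t$ be the flow of $H$, and $\mathcal U(t)$ the propagator of $i\partial_tu=\operatorname{Op}(H+b)u$. Then, for all $t$ and all admissible $M$,
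$$\chi_t\in\mathcal G,\qquad \mathcal I^m(\chi_t)=\mathcal U(t)\operatorname{Op}(\Gamma^m_\rho),\qquad \mathcal U(t)I^m(M)=I^m(\chi_tM).$$

For $\rho>0$, the kernel theorem of [1] is the case $\chi=\mathrm{id}$, and that of [2] is the case of linear $\chi$. The main theorem of [3] is (d) with $\rho=1$, $H$ quadratic and $b$ of negative order.

## 3. Preliminaries

### 3.1. Analytic facts

The facts on the Weyl calculus and on $V_g$ used here are standard [14, 15]. Put $\ell_v=\operatorname{Op}(\sigma(v,\cdot))$, so that $W(z)=e^{i\ell_z}$. Then
$$W(z)W(w)=e^{\frac i2\sigma(z,w)}W(z+w),\qquad[\ell_v,\ell_w]=-i\sigma(v,w),\tag{3}$$
and $W(z)^*\operatorname{Op}(a)W(z)=\operatorname{Op}(a(z+\cdot))$.

Write $U(z)=U[u](z)=W(z)^*u$, so that $V_gu=(U,g)$. Differentiating (3) gives
$$\partial_vW(z)=W(z)(i\ell_v-i\theta_z(v)),\qquad\nabla_vU=-i\ell_vU.\tag{4}$$
Condition (T) says that $U|_M\in\Sigma^m(M;\mathscr S')$. By the Banach–Steinhaus theorem, bounded subsets of $\mathscr S'$ are equicontinuous.

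The inversion formula is
$$u=c_g\int V_gu(z)W(z)g\,dz,\qquad c_g=(2\pi)^{-d}\|g\|_2^{-2}.\tag{5}$$
Uniformly for $h,h'$ in a bounded subset of $\mathscr S$, and for all large $N$,
$$|V_hh'(z)|\le C_N\langle z\rangle^{-N},\qquad |V_hu|\le C_N|V_\psi u|*\langle\cdot\rangle^{-N}.\tag{6}$$
In particular, (C) implies the same estimate for every window. Each Schwartz seminorm of $\partial_w^\alpha W(w)h$ grows at most polynomially in $w$. The map $(a,h)\mapsto\operatorname{Op}(a)h$ is continuous from $\Gamma^K_0\times\mathscr S$ to $\mathscr S$.

If $P$ is real and $P''\in\Gamma^0_\rho$, Taylor's formula and Peetre's inequality give
$$\begin{gathered}W(z)^*\operatorname{Op}(P)W(z)=P(z)-\ell_{H_P(z)}+\operatorname{Op}(r_z),\\ |\partial_z^\alpha\partial_w^\beta r_z(w)|\le C_{\alpha\beta}\lambda(z)^{-|\alpha|}\langle w\rangle^{2+|\alpha|},\end{gathered}\tag{7}$$
where $r_z(w)=\int_0^1(1-\tau)P''(z+\tau w)(w,w)\,d\tau$. Hence $f(z)\mapsto\operatorname{Op}(r_z)f(z)$ preserves $\Sigma^m(M;\mathscr S)$ for regular $M$.

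We also use the Gagliardo–Nirenberg inequality on $Q^n$:
$$\|\partial^\alpha F\|_\infty\le C\|F\|_{L^1}^{\vartheta}\|F\|_{C^{|\alpha|+1}}^{1-\vartheta},\qquad\vartheta=(n+|\alpha|+1)^{-1}.\tag{8}$$

### 3.2. Charts

Let $M$ be regular. In a chart we often drop the index $p$ and write $\lambda=\lambda(p)$. All constants are uniform in $p$. On $\Omega_p$ we have $\langle z\rangle\asymp\langle p\rangle$. With $w(s,t)=\kappa(s,t)-\gamma(s)$,
$$d_M(\kappa(s,t))\asymp\lambda|t|,\qquad|\partial_s^\alpha w(s,t)|\le C_\alpha\lambda|t|.\tag{9}$$
The lower bound on the distance uses the extension of $\kappa$ to the doubled cube. The volume of $M$ in unit balls near infinity is uniformly bounded.

The induced metric is $\lambda^2$ times a uniformly positive matrix that is bounded in $C^\infty$. So the Christoffel symbols are bounded in $C^\infty$. Put $\nabla_j=\partial_{s_j}-i\theta(\partial_j\gamma)$. Then $f\in\Sigma^m(M;\mathcal E)$ if and only if
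$$\langle p\rangle^{-m}\nabla_{j_1}\cdots\nabla_{j_k}(f\circ\gamma_p)$$
is bounded for each $k$. Since $p$ is arbitrary, it suffices to check this at $s=0$. For admissible $M$, by (1), it is equivalent that all derivatives of $\langle p\rangle^{-m}f_p$ be bounded, where
$$f_p=e^{-iS_p}\,f\circ\gamma_p.$$
The coefficients of $\nabla_j$ and their derivatives grow polynomially in $p$, so $\mathscr S\subset I^m(M)$. By (C), $\bigcap_mI^m(M)=\mathscr S$.

Since $\lambda$ is Lipschitz, the usual construction for slowly varying metrics [10, §1.4] gives points $p_\nu\in M$ and functions $0\le\zeta_\nu\in C_c^\infty(\Omega_{p_\nu})$ such that:

* the $\zeta_\nu$ are bounded in $\Gamma^0_\rho$;
* each $\Omega_{p_\nu}$ meets a bounded number of the others;
* $\sum\zeta_\nu=1$ on $\{d_M\le\varepsilon_0\lambda\}$ near infinity, for some $\varepsilon_0>0$.

Finally, let $X$ be a tangent vector field that is an ordinary symbol of order $m'$, and let $f\in\Sigma^m(M;\mathscr S)$ be supported where $|z|$ is large. By (4), $X(Wf)=W(i\ell_X+\nabla_X)f$. After pairing with a test function everything decreases rapidly, so the divergence theorem gives
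$$\mathcal W(\ell_Xf)=i\,\mathcal W\big(\nabla_Xf+(\operatorname{div}X)f\big).\tag{10}$$
The amplitude on the right has order $m+m'-\rho$.

## 4. Proof of Theorem A

### (i) implies (ii)

Rapid decrease on $\{d_M\ge\varepsilon\lambda\}$ follows from (C), because $\rho>0$. By (3),
$$\Phi_p(s,t)=\big(U_p(s),W(w(s,t))g\big).$$
Hence (T), equicontinuity and (9) give
$$|\partial_s^\alpha\Phi_p(s,t)|\le C_\alpha\langle p\rangle^m\langle\lambda t\rangle^{K_\alpha}\tag{11}$$
for some $K_\alpha$. On the other hand, (C) and (9) give
$$\|\Phi_p(\cdot,t)\|_{L^1}\le C_N\langle p\rangle^m\langle\lambda t\rangle^{-N}\quad\text{for all }N.\tag{12}$$
Inequality (8) now yields (ii).

### (ii) implies (iii)

Insert the partition $\zeta_\nu$ into (5). The term containing $1-\sum\zeta_\nu$ is a Schwartz function. In the chart at $p_\nu$, (3) gives
$$V_gu(\kappa)W(\kappa)g=e^{iS}\Phi\,W(\gamma)W(w)g.$$
Also $dz=\lambda^{2d-n}J_1(s,t)\,dt\,d\mathrm{vol}$, with $J_1$ bounded in $C^\infty$. The $\nu$-th term is therefore $\mathcal Wf_\nu$, where
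$$f_\nu(\gamma(s))=c_ge^{iS(s)}\int(\zeta_\nu\circ\kappa)\,J_1\,\Phi\;W(w(s,t))g\;\lambda^{2d-n}\,dt.$$
By (9), each Schwartz seminorm of $\partial_s^\alpha W(w)g$ is bounded by a power of $\langle\lambda t\rangle$. The decay of $\Phi$ and its $s$-derivatives absorbs these powers. So the $f_\nu$ are bounded in $\Sigma^m(M;\mathscr S)$. Their supports have bounded overlap, and we take $f=\sum f_\nu$.

### (iii) implies (i)

Let $u=\mathcal Wf$. By (6),
$$|V_\psi u(z)|\le C_N\int_M\langle z'\rangle^m\langle z-z'\rangle^{-N}d\mathrm{vol}(z').$$
The volume bound and Peetre's inequality give (C).

To prove (T), fix $p$ and choose $\eta\in C_c^\infty(Q^n)$, independent of $p$, equal to $1$ near $0$. Split $f=\eta f+(1-\eta)f$, viewing $\eta$ as a function on $M$ through $\gamma_p$.

Let $u'=\mathcal W((1-\eta)f)$. By (4), a derivative $\nabla_{j_1}\cdots\nabla_{j_k}V_gu'$ at $p$ has the form $\lambda^kV_hu'(p)$, with $h$ in a bounded subset of $\mathscr S$. On the support of $(1-\eta)f$ we have $|z'-p|\ge c\lambda$. By (6), these derivatives are $O(\langle p\rangle^{-N})$ for every $N$.

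For the other part, write $d\mathrm{vol}=\lambda^nJ_0(s')\,ds'$ and substitute $s'=s+r/\lambda$. By (3), its contribution to $U_p(s)$ is
$$\int e^{i\varphi(s,r)}W(\delta(s,r))\,(\eta J_0f_p)(s+r/\lambda)\,dr,\tag{13}$$
where
$$\begin{aligned}\delta(s,r)&=\gamma(s+r/\lambda)-\gamma(s),\\ \varphi(s,r)&=S(s+r/\lambda)-S(s)-\tfrac12\sigma\big(\gamma(s),\gamma(s+r/\lambda)\big).\end{aligned}$$
Here $|r|\le C\lambda$. By (1),
$$\varphi(s,r)=\int_0^1\Big[\tfrac12\sigma\big(\delta(s,\tau r),\partial_\tau[\delta(s,\tau r)]\big)-\beta_{s+\tau r/\lambda}(r/\lambda)\Big]d\tau .$$
Put $L(s)=\gamma'(s)/\lambda$. Then $\delta(s,\tau r)=\tau Lr+O(|r|^2/\lambda)$ and $\partial_\tau[\delta(s,\tau r)]=Lr+O(|r|^2/\lambda)$. The error bounds persist under all $s$-derivatives. Since $\sigma(Lr,Lr)=0$, we obtain
$$|\delta|\asymp|r|,\qquad|\partial_s^\alpha(\delta-Lr)|+|\partial_s^\alpha\varphi|\le C_\alpha\lambda^{-1}\langle r\rangle^3.\tag{14}$$

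By (4) and (14), any $s$-derivative of the integrand in (13) has the form $\langle p\rangle^m\langle r\rangle^KW(\delta)h$, with $h$ in a bounded subset of $\mathscr S$. By (6), its pairing with $g$ is $O(\langle p\rangle^m\langle r\rangle^{-n-1})$. Integrating in $r$ proves (T).

### (iii) implies (iv)

Let $P\in\mathfrak M$, and split $H_P=X+Y$ along $M$ into tangential and normal parts. These have orders $\rho$ and $0$. By (7),
$$\operatorname{Op}(P)\mathcal Wf=\mathcal W\big((-\ell_X-\ell_Y+\operatorname{Op}(r_z))f\big).$$
By (10), this equals $\mathcal W\tilde f$ with $\tilde f\in\Sigma^m(M;\mathscr S)$. Thus $\operatorname{Op}(P)$ preserves $I^m(M)$.

A ball $B(z,\lambda(z)/2)$ meets a bounded number of the $\Omega_{p_\nu}$. Outside them, either $d_M\ge\varepsilon_0\lambda$ or the point lies in a fixed compact set. So (9) gives, for large $N$,
$$\int_{B(z,\lambda(z)/2)}\langle d_M\rangle^{-N}\le C\lambda(z)^n.$$
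Together with (C), this shows $I^m(M)\subset B_q^m$.

### (iv) implies (ii)

**Step 1: uniform bounds.** With its natural seminorms, $\mathfrak M$ is a Fréchet space. By the closed graph theorem, the map
$$\mathfrak M^k\to B^m_q,\qquad(P_1,\dots,P_k)\mapsto\operatorname{Op}(P_1)\cdots\operatorname{Op}(P_k)u$$
is separately continuous. By the Banach–Steinhaus theorem it is jointly continuous, so it maps bounded sets to bounded sets.

Let $v$ range over a bounded subset of $B^m_q$, and let $h,h_s$ range over a bounded subset of $\mathscr S$, with $h_s$ continuous in $s$. We claim that
$$|V_hv(z)|\le C\langle z\rangle^{m+n},\qquad\int_{Q^n}|V_{h_s}v(\kappa_p(s,t))|\,ds\le C\langle p\rangle^m.\tag{15}$$
The first bound follows from (6) and $\|V_\psi v\|_{L^1(B(z,1/2))}\le C\langle z\rangle^{m+n}$.

By (6), the integral in (15) is at most $C\int|V_\psi v|\,k$, where
$$k(z')=\int_{Q^n}\langle\kappa(s,t)-z'\rangle^{-N}ds.$$
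We have $\|k\|_1\le C$ and $\|k\|_\infty\le C\lambda^{-n}$. Hence $\|k\|_{q'}\le C\lambda^{-n/q}$, and Hölder's inequality bounds the contribution of $B(p,\lambda/2)$ by $C\langle p\rangle^m$. Outside that ball, $|\kappa-z'|\ge|z'-p|/2\ge\lambda/4$, so the remaining contribution is also $O(\langle p\rangle^m)$ when $N$ is large. This proves (15).

**Step 2: tangential regularity.** Let $\eta$ be a fixed cutoff supported in the doubled cube and equal to $1$ on $Q^{2d}$. Define
$$P_j(\kappa(s,t))=\eta(s,t)\,\sigma\big(\partial_j\gamma(s),w(s,t)\big),$$
and extend by zero. These functions vanish on $M$ and are bounded in $\Gamma^{2\rho}_\rho$, uniformly in $p$.

Along $M$, the covector $dP_j-\eta\,\sigma(\partial_j\gamma,\cdot)$ vanishes on each $\partial_{t_l}\kappa$. On $\partial_{s_k}\kappa$ it takes the value $-\eta\,\sigma(\partial_j\gamma,\partial_k\gamma)$, which is bounded in $C^\infty$ by (F). Therefore
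$$H_{P_j}=-\eta\,\partial_j\gamma+O(\lambda^{-1})\quad\text{on }M,$$
with the same error bound for all $s$-derivatives. In particular, the $P_j$ are bounded in $\mathfrak M$.

By (1), (4) and (7), for every $v\in\mathscr S'$ and $s\in Q^n$,
$$\partial_jU_p[v]=-i\,U_p[\operatorname{Op}(P_j)v]+\operatorname{Op}(e_j(s))\,U_p[v].$$
Here each $\partial_s^\alpha e_j(s)$ is bounded in some $\Gamma^K_0$, uniformly in $p$ and $s$. Iterate this identity and move the operators $\operatorname{Op}(\partial^\alpha_se_j)$ onto the window. For $h\in\mathscr S$, every derivative of $(U_p[u](s),h)$ becomes a finite sum of terms $e^{-iS}V_{h_s}v(\gamma(s))$ of the kind considered in Step 1.

By (15), all these derivatives are $O(\langle p\rangle^m)$ in $L^1(Q^n)$. Sobolev embedding gives the same bounds pointwise. This proves (T), and hence (11).

**Step 3: transversal decay.** Let $b$ be real, vanish on $M$, and range over a bounded subset of $\Gamma_\rho^\rho$. Such functions form a bounded subset of $\mathfrak M$. The symbols $b_z=b(z+\cdot)-b(z)$ are bounded in $\Gamma^1_0$, and
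$$b(z)=W(z)^*\operatorname{Op}(b)W(z)-\operatorname{Op}(b_z).$$
The two operators on the right commute, since their difference is a scalar. Thus
$$b(z)^NU[u](z)=\sum_{k=0}^N\binom Nk(-\operatorname{Op}(b_z))^{N-k}\,U[\operatorname{Op}(b)^ku](z).$$
Consequently $b^NV_gu$ satisfies both bounds in (15).

Taking $b\circ\kappa=\lambda\eta\,t_l$ for each $l$ gives (12). At a point $z$ with $d_M(z)\ge\varepsilon\lambda(z)$, where $\varepsilon\le1$, take for $b$ a rescaled bump function with $b(z)=\lambda(z)$, supported in $B(z,\varepsilon\lambda(z)/2)$. This gives $|V_gu(z)|\le C\langle z\rangle^{m+n-\rho N}$. Now (8), (11) and (12) prove (ii).

### The module when $n=d$

By (F), $\sigma|_{T_zM}\to0$. So, near infinity, the map $Y\mapsto\sigma(Y,\cdot)$ from the normal space to $T_z^*M$ has an inverse that is an ordinary symbol of order $0$.

Let $P\in\Gamma^{2\rho}_\rho$ be real and vanish on $M$, and split $H_P=X+Y$ as before. Then $\sigma(Y,\cdot)=-\sigma(X,\cdot)$ on $TM$. The right side has order $-\rho$ by (F). Hence $Y$ has order $-\rho$, and $P\in\mathfrak M$. ∎

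## 5. Proof of Theorem B

**Step 1: $\mathcal{RK}a-a\in\Sigma^{m-\rho}$.** This step holds for every $n$. Since $(W(w)\psi,\psi)=e^{-|w|^2/4}$, formula (13) shows that, up to rapidly decreasing terms,
$$(\mathcal{RK}a)_p(s)=(4\pi)^{-n/2}\int e^{i\varphi-|\delta|^2/4}(\eta J_0a_p)(s+r/\lambda)\,dr.$$
By (14), for $s$ near $0$ the integrand differs from $e^{-|L(s)r|^2/4}J_0(s)a_p(s)$ by
$$O\big(\langle p\rangle^m\lambda^{-1}\langle r\rangle^Ke^{-c|r|^2}\big).$$
Each $s$-derivative of the difference satisfies a bound of the same form. Since $J_0=\det(L^TL)^{1/2}$, the model integrand has integral $(4\pi)^{n/2}a_p(s)$. This proves the claim.

**Step 2: $I^m(M)\subset\mathcal K\Sigma^m(M)+I^{m-\rho}(M)$.** Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\{\xi=0\}$, so that $\ell_{\epsilon_j}=i\partial_j$. There are continuous linear maps $c:\mathscr S\to\mathbb C$ and $G_j:\mathscr S\to\mathscr S$ with
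$$h=c(h)\psi+\sum_j\ell_{\epsilon_j}G_jh.\tag{16}$$
Indeed, take $c(h)=\hat h(0)/\hat\psi(0)$ and $F=\hat h-c(h)\hat\psi$. With a compactly supported cutoff $\eta$ equal to $1$ near $0$, we have $F=\sum\xi_jF_j$, where
$$F_j(\xi)=\eta(\xi)\int_0^1(\partial_jF)(\tau\xi)\,d\tau+(1-\eta(\xi))\frac{\xi_j}{|\xi|^2}F(\xi).$$

Identify $\mathbb R^{2d}$ with $\mathbb C^d$. In a chart, apply Gram–Schmidt to $\partial_1\gamma,\dots,\partial_d\gamma$ to get a real orthonormal frame $X_1,\dots,X_d$. Let $Z$ be the complex matrix with these columns. By (F), $Z^*Z=I+O(\lambda^{-2})$ in $C^\infty$. For large $|p|$, the matrix $\tilde Z=Z(Z^*Z)^{-1/2}$ is therefore defined and unitary, and its columns satisfy $\tilde X_j=X_j+O(\lambda^{-2})$ in $C^\infty$.

Rotations in the Bargmann representation give a representation $\mu$ of the unitary group with $\mu(\tilde Z)\psi=\psi$ and $\mu(\tilde Z)\ell_v\mu(\tilde Z)^{-1}=\ell_{\tilde Zv}$ [14, Ch. 4]. It acts smoothly on $\mathscr S$, because its generators are quadratic operators commuting with the harmonic oscillator.

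Let $f\in\Sigma^m(M;\mathscr S)$. Conjugating (16) by $\mu(\tilde Z)$ gives
$$\zeta_\nu f=a_\nu\psi+\sum_j\ell_{\tilde X_j}f_{\nu,j}.$$
Here $a_\nu$ and $f_{\nu,j}$ are supported in $\operatorname{supp}\zeta_\nu$ and are uniformly of order $m$. Replacing $\tilde X_j$ by $X_j$ makes an error of order $m-2\rho$. By (10), $\mathcal W(\ell_{X_j}f_{\nu,j})$ has an amplitude of order $m-\rho$, again supported in $\operatorname{supp}\zeta_\nu$. Summing over $\nu$ and applying Theorem A proves the inclusion.

**Step 3: conclusion.** Asymptotic sums exist in $\Sigma^m(M)$ by the usual construction, since dilated cutoffs are bounded in $\Gamma^0_\rho$. Iterating Step 2 and summing shows that $\mathcal K$ maps $\Sigma^m/\Sigma^{-\infty}$ onto $I^m/\mathscr S$. By Step 1 and an asymptotic Neumann series, $\mathcal{RK}$ is bijective on $\Sigma^m/\Sigma^{-\infty}$. Hence $\mathcal K$ is also injective, and both induced maps are bijective. ∎

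## 6. Proof of Theorem C

**(a)** Divide the indices $\nu$ into finitely many classes $N_l$, within each of which the sets $\Omega_{p_\nu}$ are disjoint. Regard $S_{p_\nu}$ as a function on $M\cap\Omega_{p_\nu}$, and put
$$a_l=\sum_{\nu\in N_l}\zeta_\nu e^{iS_{p_\nu}}\in\Sigma^0(M).$$
Then $\sum_l|a_l|=1$ near infinity. By Step 1 of Section 5, the distributions $u_l=\mathcal Ka_l$, with windows $g_l=\psi$, form an elliptic family.

**(b)** No regularity of $M$ is assumed here. Put $a_l=V_{g_l}u_l|_M$. Since $d\theta=\sigma$ and $\nabla_0$ is torsion free,
$$\nabla^2a_l(X,Y)-\nabla^2a_l(Y,X)=-i\sigma(X,Y)a_l.$$
Multiply by $\bar a_l$ and sum over $l$. The rule $\nabla_0(\bar ab)=\overline{\nabla a}\,b+\bar a\,\nabla b$ shows that $(\sum|a_l|^2)\,\sigma|_M$ is an ordinary symbol of order $-2\rho$, and that $\sum|a_l|^2$ is one of order $0$. The latter is bounded below, so division gives (F).

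Now let $n=d$. Let $E$ be the differential of the inclusion $M\to\mathbb R^{2d}$, viewed as a vector-valued one-form. Then $\nabla_0E=\mathrm{II}$. We prove by induction that
$$|\nabla_0^kE|\le C_k\lambda(z)^{-k}.\tag{17}$$
The case $k=0$ is trivial. Let $k\ge1$, let $v\in\mathbb R^{2d}$ be a value of $\nabla_0^kE$ on unit vectors at $z$, and let $X\in T_zM$ be a unit vector.

The second fundamental form takes normal values, so $\langle\nabla_0E,E\rangle=0$. Differentiating this $k-1$ times and using the induction hypothesis gives
$$|\langle X,v\rangle|\le C\lambda^{-k}.$$

Next put $U_l=U[u_l]$, and differentiate the identity $\nabla U_l=-i\ell_EU_l$ a total of $k$ times. By (T) and the induction hypothesis, every term other than the one containing $\nabla_0^kE$ is $O(\lambda^{-k})$ in $\mathscr S'$. Hence $\lambda^k\ell_vU_l$ is bounded in $\mathscr S'$. By (4) and (T), so is $\lambda\ell_XU_l$. Pair the identity
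$$-i\sigma(X,v)U_l=\ell_X\ell_vU_l-\ell_v\ell_XU_l$$
with $g_l$. Ellipticity yields
$$|\sigma(X,v)|\le C\big(\lambda^{-k}+\lambda^{-1}|v|\big).$$

By (F) and $n=d$, an orthonormal basis $X_j$ of $T_zM$, together with the vectors $iX_j$, is an almost orthonormal basis of $\mathbb C^d=\mathbb R^{2d}$ for large $|z|$. The two estimates therefore give $|v|\le C\lambda^{-k}+C\lambda^{-1}|v|$. The last term can be absorbed for large $|z|$. This proves (17), which is (2).

**(c)** By (a) and (b), it remains to show that (2) and the chord-arc condition imply regularity.

Put $\tilde M=(M-p)/\lambda(p)$. In $B(0,1/4)$, all the tensors $\nabla_0^kE$ of $\tilde M$ are bounded uniformly in $p$. So there is $c>0$ such that, along curves in $\tilde M$ of length at most $c$ starting at $0$, the tangent plane stays within angle $\pi/4$ of $T_0\tilde M$.

Along such curves the orthogonal projection to $T_0\tilde M$ is a local diffeomorphism, and it shortens lengths by a factor of at most $\sqrt2$. Since $M$ is closed, radial segments of length less than $c/2$ lift to $\tilde M$. The lifts form a smooth graph $(s,F(s))$ over $|s|<c/2$, with $|F'|\le1$. By uniqueness of lifts, this graph contains every curve in $\tilde M$ from $0$ of length less than $c/2$. By the chord-arc condition, it contains $\tilde M\cap B(0,c')$ for a uniform $c'>0$.

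In these coordinates, for $k\geq 1$, $\nabla_0^kE$ is the normal part of $(0,\partial^{k+1}F)$ plus a smooth function of the derivatives of $F$ of orders $1,\dots,k$. The normal projection is uniformly injective on $(T_0\tilde M)^\perp$. By induction, all derivatives of $F$ are uniformly bounded. For a small fixed $\varepsilon$, the maps
$$\kappa_p(s,t)=p+\lambda(p)\big(\varepsilon s,\,F(\varepsilon s)+\varepsilon t\big)$$
are the required charts.

**(d)** Let $u\in I^m(M)$. In a chart, $[\nabla_j,\nabla_k]$ is multiplication by $-i\sigma(\partial_j\gamma,\partial_k\gamma)$. For some $j,k$, this function has modulus at least $c\langle p\rangle^\varepsilon$ at $s=0$. Applying powers of this commutator and using (T), we see that $\langle p\rangle^NU(p)$ is bounded in $\mathscr S'$ for every $N$. By equicontinuity,
$$|V_\psi u(p+w)|\le C_N\langle p\rangle^{-N}\langle w\rangle^{K_N},\qquad p\in M.$$
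For $p$ in a compact set this estimate holds simply because $u$ is tempered.

If $p$ is a point of $M$ nearest to $p+w$, then (C) also gives the bound $C_{N'}\langle p\rangle^m\langle w\rangle^{-N'}$ for every $N'$. The geometric mean of the two bounds shows that $V_\psi u$ decreases rapidly. Hence $u\in\mathscr S$. ∎

## 7. Proof of Theorem D

**(a)** The graph is admissible, and $\langle(x,A(x))\rangle\asymp\langle x\rangle$. On it, $\theta=A\cdot dx-d(x\cdot A/2)$.

Multiply an amplitude $f$ by $e^{ix\cdot A(x)/2}$ and by the volume density, and call the result $F(x,r)$. The condition $f\in\Sigma^m(M;\mathscr S)$ becomes
$$\langle x\rangle^{-m+\rho k}\,\Pi_{j_1}\cdots\Pi_{j_k}F(x,\cdot)\quad\text{is bounded in }\mathscr S\text{ for every }k,\tag{18}$$
where the $\Pi_j$ act in $x$. Moreover,
$$\mathcal Wf(y)=\int e^{iA(y-r)\cdot r}F(y-r,r)\,dr.\tag{19}$$
This function is $O(\langle y\rangle^m)$. Applying $\Pi_j$ to it replaces $F$ by $(\Pi_j+ib_j)F$, where
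$$\begin{aligned}b_j(x,r)&=\partial_jA(x)\cdot r+A_j(x)-A_j(x+r)\\&=\sum_k(\partial_jA_k-\partial_kA_j)(x)\,r_k-\int_0^1(1-\tau)A_j''(x+\tau r)(r,r)\,d\tau.\end{aligned}$$
We have $|\partial_x^\alpha\partial_r^\beta b_j|\le C\langle x\rangle^{-\rho(1+|\alpha|)}\langle r\rangle^{3+|\alpha|}$. So the new amplitude satisfies (18) with $m-\rho$ in place of $m$. Iteration gives the stated estimates.

Conversely, suppose that $u$ satisfies those estimates. Put $F_u(x,r)=e^{-iA(x)\cdot r}u(x+r)$. Then
$$\Pi_jF_u=F_{\Pi_ju}-ib_jF_u,\qquad\partial_{r_j}F_u=F_{\Pi_ju}+i\big(A_j(x+r)-A_j(x)\big)F_u.$$
For bounded $r$, the function $A_j(x+r)-A_j(x)$ and its $r$-derivatives are bounded in $\Gamma^0_\rho$ as functions of $x$. Choose $h\in C_c^\infty$ with $\int h=1$. The two identities show that $F=h(r)F_u$ satisfies (18), and for this $F$ the integral (19) equals $u$. Theorem A gives $u\in I^m(M)$.

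**(b)** If $\mu$ is metaplectic with symplectic matrix $\chi$, then $\mu W(z)\mu^{-1}=W(\chi z)$ and $\chi^*\theta=\theta$. So $\mu$ carries wave packet superpositions along $M$ to superpositions along $\chi M$ of the same order.

Given a ray in $M$, a unitary rotation takes the tangent plane along it to $\{\xi=0\}$. A conic neighbourhood of the ray then becomes the graph of a closed one-form $A$ whose coefficients are homogeneous of degree $1$. By Euler's identity, $A=d\phi$ with $\phi=x\cdot A/2$. After shrinking the cone, extend $\phi$ from $|x|\ge1$ to a global smooth function, homogeneous for $|x|\ge1$.

Choose finitely many such graphs, and closed cones $C_j$ inside their domains, so that the parts over the interiors of the $C_j$ cover $M$ near infinity. Split $f$ by a subordinate conic partition of unity and apply (a) to each piece. By (19), each resulting function decreases rapidly, with all derivatives, outside any conic neighbourhood of the $x$-support of its amplitude. It can therefore be cut off to $C_j$ modulo $\mathscr S$.

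Conversely, let $u=e^{i\phi_j}a$ with $\operatorname{supp}a\subset C_j$. The amplitude $hF_u$ is supported within bounded distance of $C_j$. Near infinity it therefore lives on the part of the graph that belongs to the rotated copy of $M$. Theorem A gives $\mu_ju\in I^m(M)$. ∎

## 8. Proof of Theorem E

The entries of the inverse of a symplectic matrix are, up to sign, entries of the matrix. So each $\chi\in\mathcal G$ is bi-Lipschitz, and $\langle\chi z\rangle\asymp\langle z\rangle$. By the chain rule, $\mathcal G$ is a group and composition with $\chi$ preserves $\Gamma^m_\rho$. The Lagrangian graph $\Lambda_\chi$ is admissible. On it, the one-form $\theta$ of $T^*\mathbb R^{2d}$ equals $dS_\chi$.

For an operator $T$, put
$$B_T(z)=e^{-iS_\chi(z)}W(\chi z)^*TW(z).$$

**(a)** Let $T\in\mathcal I^m(\chi)$. We have $\overline{W(z)g}=W(\bar z)\bar g$. Conditions (T) and (C) for the kernel, with tensor product windows, therefore give
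$$(B_T(\cdot)g,h)\in\Gamma^m_\rho,\qquad|(B_T(z)g,W(w)h)|\le C_N\langle z\rangle^m\langle w\rangle^{-N}\tag{20}$$
for all $g,h\in\mathscr S$.

Put $f(z)=B_T(z)g$. By the first condition and equicontinuity,
$$|\partial_z^\alpha(f(z),W(w)\psi)|\le C\langle z\rangle^{m-\rho|\alpha|}\langle w\rangle^{K_\alpha}.$$
Apply (8) in $z$, on rescaled cubes of side $c\lambda(z)$, using the second condition in (20). This replaces $K_\alpha$ by $-N$ for any $N$. Formula (5) then gives $f\in\Gamma^m_\rho(\mathbb R^{2d};\mathscr S)$.

Conversely, suppose the representation in (a) holds for one $g\neq0$. By (5), the kernel of $T$ is
$$c_g\int W(\chi z,\bar z)\big(e^{iS_\chi(z)}f(z)\otimes\bar g\big)\,dz.$$
It lies in $I^m(\Lambda_\chi)$ by Theorem A.

**(b)** The formula
$$Tu=c_g\int V_gu(z)\,e^{iS_\chi(z)}W(\chi z)f(z)\,dz$$
shows that $T$ is continuous on $\mathscr S$. Conditions (20) for $(T,\chi)$ imply the same conditions for $(T^*,\chi^{-1})$, because $\chi$ is bi-Lipschitz and we may take $S_{\chi^{-1}}=-S_\chi\circ\chi^{-1}$. The proof of (a) therefore applies to $T^*$. By duality, $T$ extends continuously to $\mathscr S'$.

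By (a) and the Banach–Steinhaus theorem, the operators $\langle z\rangle^{-m+\rho|\alpha|}\partial^\alpha B_T(z)$ are equicontinuous on $\mathscr S$, for each $\alpha$. With $S_{\chi\chi'}=S_\chi\circ\chi'+S_{\chi'}$ we have
$$B_{TT'}(z)=B_T(\chi'z)B_{T'}(z).$$
The composition statement follows from Leibniz' rule and (a).

The maps $\chi\circ\kappa_p(\varepsilon\,\cdot)$ are charts for $\chi M$, and (F) is preserved since $\chi^*\sigma=\sigma$. Finally,
$$T\mathcal Wf=\int_MW(\chi z)\,e^{iS_\chi(z)}B_T(z)f(z)\,d\mathrm{vol}(z).$$
As operators, $(d-i\chi^*\theta)e^{iS_\chi}=e^{iS_\chi}(d-i\theta)$. The Jacobian of $\chi|_M$ and its reciprocal are ordinary symbols of order $0$. So the integral is a superposition along $\chi M$ of order $m+m'$, and Theorem A applies.

**(c)** By (a), every metaplectic operator belongs to $\mathcal I^0$ of its symplectic matrix. This applies to the Fourier transform $\mathscr F$ and its inverse. By (b), $T\in\mathcal I^m(\chi)$ if and only if the kernel of $T\mathscr F^{-1}$ belongs to $I^m$ of the graph of $d\phi$. By Theorem D(a), that space is $e^{i\phi}\Gamma^m_\rho$.

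In particular, taking $\phi=x\cdot\eta$ gives $\mathcal I^m(\mathrm{id})=\operatorname{Op}(\Gamma^m_\rho)$, since this operator class does not depend on the quantization [16, §23].

**(d)** We work on a bounded time interval.

*An energy estimate.* Suppose $h=h_1+h_2$ is continuous in $(t,w)$ with all $w$-derivatives, $h_1$ is real, and
$$|\partial_w^\alpha h_1|\le C_\alpha\langle w\rangle^{(2-|\alpha|)_+},\qquad|\partial_w^\alpha h_2|\le C_\alpha.\tag{21}$$
Then $i\partial_tf=\operatorname{Op}(h)f$ has a unique propagator on $\mathscr S$, in both time directions, with bounds depending only on the $C_\alpha$ and the length of the interval.

To see this, put $\|f\|_{(k)}^2=\sum_{|\alpha+\beta|\le k}\|x^\alpha\partial^\beta f\|_{L^2}^2$. Commuting $\operatorname{Op}(h)$ with $x_j$ or $\partial_j$ differentiates the symbol. Derivatives of $h$ of order at least two lie in $\Gamma^0_0$. First derivatives have the form $c_0+\sum w_jc_j$ with $c_j\in\Gamma^0_0$. The Calderón–Vaillancourt theorem and the symmetry of $\operatorname{Op}(h_1)$ therefore give
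$$\Big|\frac d{dt}\|f\|_{(k)}^2\Big|\le C'_k\|f\|_{(k)}^2.$$
This proves the bounds and uniqueness.

For existence, replace $h$ by $\eta(\varepsilon w)h$, with a real compactly supported cutoff $\eta$ equal to $1$ near $0$. These symbols satisfy (21) uniformly in $\varepsilon$, and their operators are bounded in each norm $\|\cdot\|_{(k)}$. The truncated equations are thus solvable, with uniform bounds. Bounded sets in $\mathscr S$ are relatively compact, so Arzelà–Ascoli gives a limiting solution as $\varepsilon\to0$. In particular, $\mathcal U(t)$ exists and is continuous on $\mathscr S$.

*The flow.* The matrix $D\chi_t$ solves a linear equation whose coefficients are, up to sign, entries of $H''(t,\chi_tz)$. Gronwall's inequality shows that $D\chi_t$ is bounded and that $\langle\chi_tz\rangle\asymp\langle z\rangle$. Differentiating the equation in $z$ and using induction gives $|\partial^\alpha D\chi_t|\le C_\alpha\lambda^{-|\alpha|}$. So $\chi_t\in\mathcal G$.

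*The propagator.* Write $z_t=\chi_tz$ and
$$S_t(z)=\int_0^t\big(\theta_{z_\tau}(\dot z_\tau)-H(\tau,z_\tau)\big)\,d\tau.$$
Cartan's formula gives $dS_t=\chi_t^*\theta-\theta$. The function
$$f_t(z)=e^{-iS_t(z)}W(z_t)^*\,\mathcal U(t)W(z)g$$
is smooth in $z$ with values in $\mathscr S$. By (4), (7) and Hamilton's equations,
$$i\partial_tf_t(z)=\operatorname{Op}(h_{t,z})f_t(z),\qquad f_0(z)=g,$$
where
$$h_{t,z}(w)=H(t,z_t+w)-H(t,z_t)-\partial_zH(t,z_t)\cdot w+b(t,z_t+w).$$
These symbols satisfy (21) uniformly in $z$. By (7) and the bounds on the flow,
$$|\partial_z^\alpha\partial_w^\beta h_{t,z}(w)|\le C_{\alpha\beta}\lambda(z)^{-|\alpha|}\langle w\rangle^{2+|\alpha|}.$$

The energy estimate shows that $f_t(z)$ is bounded in $\mathscr S$. For $\alpha\ne0$, the derivative $\partial_z^\alpha f_t$ solves the same equation with zero initial value and source term
$$\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\operatorname{Op}(\partial_z^\beta h_{t,z})\,\partial_z^{\alpha-\beta}f_t.$$
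By induction and Duhamel's formula, $\lambda(z)^{|\alpha|}\partial_z^\alpha f_t(z)$ is bounded in $\mathscr S$. Part (a) gives $\mathcal U(t)\in\mathcal I^0(\chi_t)$.

Running the equation backwards gives $\mathcal U(t)^{-1}\in\mathcal I^0(\chi_t^{-1})$. The two equalities in (d) now follow from (b) and (c). ∎
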